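# Sign Reversal of the Thermomagnetic Power in the Infinite Spin-1/2 Heisenberg Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetic Seebeck coefficient $S$ and the figure of merit $ZT$ of the spin-1/2 XXZ chain are studied analytically in the thermodynamic limit. Starting from the Bethe ansatz formula for the Drude weights, we prove that $S$ changes sign for every anisotropy $\Delta>0$. For $\Delta=\cos\gamma\in(0,1)$ the reversal occurs on every ray $h/T={\rm const}$. When $\gamma/\pi$ is rational, $S$ vanishes along the ray with the anomalous exponent $2\gamma/(\pi-\gamma)$ as $T\to0$. For $\Delta\ge1$, $S$ is positive in weak fields at any temperature, and in any field at high temperature. The high-temperature law $S=-h/T$ therefore fails, and we find its replacement explicitly. For $\Delta>1$, $ZT$ tends to a field-independent limit, which grows like $16\Delta^2/15$.

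**Keywords:** magnetothermal effect, Seebeck coefficient, figure of merit, Drude weight, Heisenberg chain, thermodynamic Bethe ansatz

## 1. Introduction

Magnetic excitations carry heat over very long distances in spin-chain compounds such as Sr$_2$CuO$_3$ [1]. The basic model for these materials, the spin-1/2 XXZ chain, is integrable. Its energy current is conserved, and in a magnetic field its spin transport is also ballistic [2,3]. The field couples the two currents [4,5]. This coupling is measured by the thermomagnetic power, or magnetic Seebeck coefficient, $S$. For free fermions $S$ is negative, so a positive value is an effect of the interaction.

Sakai and Klümper [6] obtained $S=\alpha(h)T$ for $T\ll h$ from an assumed form of the thermal Drude weight. They found positive values only for $\Delta\gtrsim0.5$. Furukawa, Ikeda and Sakai [7] diagonalized chains of up to 18 sites and observed sign changes for $0<\Delta\le0.5$ as well. They also gave the law $S=-h/T$ for $T\gg J$.

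The missing ingredient at that time was the spin Drude weight of the infinite chain. The thermodynamic Bethe ansatz (TBA) formula of Zotos [8] has since been rederived and extended [9,10], and it is now standard. Numerical solutions of the TBA equations show the sign change at $\Delta=\cos(\pi/8)$ [11] and, at low temperatures, for $\Delta>1$ [12]. On the analytic side, Urichuk, Sirker and Klümper [13] found the low-temperature correction to the zero-field Drude weight and traced it to rapidities near zero. Ilievski *et al.* [14] studied how the Drude weight vanishes with the magnetization for $\Delta\ge1$, including the logarithm at $\Delta=1$. To our knowledge, the sign reversal has not been established for the whole antiferromagnetic regime.

In this paper we prove it for all $\Delta>0$. We also determine the low-temperature exponent of $S$ for $0<\Delta<1$, and the high-temperature forms of $S$ and $ZT$ for $\Delta\ge1$. The latter differ qualitatively from the finite-chain results. Our input is the published TBA formula (3.5), which rests on the string hypothesis and on the completeness of the conserved charges. We do not rederive it, and we make no further approximation.

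Section 2 defines the transport coefficients. Section 3 states the TBA formula and derives a positivity lemma and an exact expression for $S$. The main results, Theorems 1 and 2, are proved in section 4 and discussed in section 5. Three appendices contain auxiliary calculations.

## 2. Transport Coefficients of the XXZ Chain

We use the conventions of ref. 7:

$$
\mathcal H=J\sum_k\Big\{\sigma_k^+\sigma_{k+1}^-+\sigma_{k+1}^+\sigma_k^-+\frac\Delta2(\sigma^z_k\sigma^z_{k+1}-1)\Big\}-\frac h2\sum_k\sigma_k^z ,\qquad J,h>0 .
$$

With $j_k={\rm i}J(\sigma_k^+\sigma_{k+1}^--{\rm h.c.})$, the spin and energy currents are

$$
\mathcal J_{\rm S}=\sum_kj_k,\qquad 
\mathcal J_{\rm E}=\sum_k\big\{J\Delta(\sigma^z_{k-1}+\sigma^z_{k+2})j_k-{\rm i}J^2\sigma_k^z(\sigma^+_{k-1}\sigma^-_{k+1}-{\rm h.c.})\big\}.
$$

Put $\beta=1/T$ and $\mu=\beta h$. Let $\langle\cdots\rangle$ be the thermal average per site and $D_{\rm S}$ the spin Drude weight. Then [7]

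$$
S=\frac{\beta^2\langle\mathcal J_{\rm E}\mathcal J_{\rm S}\rangle}{D_{\rm S}}-\mu,\qquad 
ZT=\frac{S^2D_{\rm S}T}{\beta^2\langle\mathcal J_{\rm E}^2\rangle-\beta^3\langle\mathcal J_{\rm E}\mathcal J_{\rm S}\rangle^2/D_{\rm S}} . \tag{2.1}
$$

The two static correlations are analytic in $(\beta,\mu)$ near $\beta=0$, where the cluster expansion converges. At $\beta=0$ the spins are independent, and

$$
\langle\mathcal J_{\rm E}\mathcal J_{\rm S}\rangle=J^3\Delta\frac{\tanh(\mu/2)}{\cosh^2(\mu/2)},\qquad 
\langle\mathcal J_{\rm E}^2\rangle\big|_{\mu=0}=\frac{J^4}2(1+2\Delta^2). \tag{2.2}
$$

For $\Delta>0$ and small $\beta$, the Mazur inequality $D_{\rm S}\ge\beta\langle\mathcal J_{\rm E}\mathcal J_{\rm S}\rangle^2/\langle\mathcal J_{\rm E}^2\rangle$ [2] gives $0<S+\mu\le\beta\langle\mathcal J_{\rm E}^2\rangle/\langle\mathcal J_{\rm E}\mathcal J_{\rm S}\rangle$. Hence

$$
S\to-\mu<0\qquad(T\to\infty,\ \mu\text{ fixed}). \tag{2.3}
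$$

To prove a sign reversal it remains to find positive values.

## 3. Drude Weights from the Thermodynamic Bethe Ansatz

### 3.1 Integral equations

Let $\Delta=\cos\gamma\in(0,1)$ with $\gamma/\pi$ rational, and let $v=\pi J\sin\gamma/\gamma$. We encode the continued fraction of $\pi/\gamma$ in quadruples. Start from

$$
(a_1,b_1;n_1,y_1)=\Big(\frac\pi2,\frac{\pi(\pi-\gamma)}{2\gamma};1,1\Big),\qquad t_1=1 .
$$

If the $j$th quadruple is $(a,b;n,y)$, the next one is

$$
\begin{cases}(a,\,b-a;\,n+y,\,y),\quad t_{j+1}=+1,&\text{if } b\ge2a,\\ (b-a,\,a;\,y,\,n+y),\quad t_{j+1}=-1,&\text{if } a<b<2a .\end{cases} \tag{3.1}
$$

We call the second case an exchange. The recursion stops at the index $N\ge2$ with $a_N=b_N$, and $t_N=1$. Put $\sigma_j=t_1\cdots t_j$ and $Y=n_N+y_N$. Define kernels through their Fourier transforms:

$$
\hat s_j=\frac1{2\cosh a_j\omega},\qquad \hat k_j=\frac{\cosh(b_j-a_j)\omega}{\cosh b_j\omega},\qquad d_j=s_j*k_j .
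$$

They are even and positive, with $\int k_j=1$ and $\int s_j=\int d_j=1/2$. In particular $s_1(x)=1/(2\pi\cosh x)$.

The Takahashi–Suzuki equations [15,16] read

$$
\varepsilon_j=\delta_{j1}\varphi+(\mathsf BL)_j,\qquad \varphi=-2\pi v\beta s_1, \tag{3.2}
$$

$$
(\mathsf BL)_j=t_js_j*L_{j-1}+s_{j+1}*L_{j+1}+\tfrac12(1-t_{j+1})\,d_{j+1}*L_j . \tag{3.3}
$$

Here $L_0=0$, and the last two terms are absent for $j=N$. For $j<N$, $L_j=\ln(1+e^{\varepsilon_j})$. The last node carries two species:

$$
L_N=\sum_\pm\ln(1+e^{\varepsilon_\pm}),\qquad \varepsilon_\pm=\varepsilon_N\pm Y\mu/2 .
$$

With $f(n)=\sinh(n\mu/2)$, the solution at $\beta=0$ is the constant

$$
e^{\varepsilon_j^0}=\frac{f(n_j)f(n_j+2y_j)}{f(y_j)^2}\quad(j<N),\qquad e^{\varepsilon_N^0}=\frac{f(n_N)}{f(y_N)} . \tag{3.4}
$$

For irrational $\gamma/\pi$, all quantities are understood as limits along rational approximants.

For $\Delta=\cosh\eta\ge1$, eqs. (3.2)–(3.4) hold with $N=\infty$, $a_j=\pi/2$, $t_j=y_j=1$, $n_j=j$ and $v=\pi J\sinh\eta/\eta$ [16]. The variable $x$ then lies on a circle of length $\pi^2/\eta$, which is the real line at $\Delta=1$. The solution is selected by requiring $\varepsilon_j-\varepsilon_j^0$ to be bounded. The case $\Delta\le-1$ follows from $(J,\Delta)\to(-J,-\Delta)$, which reverses the sign of $v$.

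Let $\alpha$ run over the species $1,\dots,N-1,+,-$, with $\sigma_\pm=\sigma_N$. Define

$$
\theta_\alpha=\frac1{1+e^{-\varepsilon_\alpha}},\qquad g_\alpha=\theta_\alpha(1-\theta_\alpha),\qquad e_\alpha=\partial_\beta\varepsilon_\alpha,\qquad m_\alpha=\partial_\mu\varepsilon_\alpha,
$$

where $\beta$ and $\mu$ are independent variables. The total density of states is $\rho_\alpha=-\sigma_\alpha e_\alpha/2\pi v$. The velocity in units of $v$ is $u_\alpha=-\varepsilon_\alpha'/\beta e_\alpha$, where the prime denotes $\partial_x$. The formula that we take from the literature [8–12] is

$$
\begin{pmatrix}TD_{\rm S}\\ \langle\mathcal J_{\rm E}\mathcal J_{\rm S}\rangle\\ \langle\mathcal J_{\rm E}^2\rangle\end{pmatrix}
=v^2\sum_\alpha\int g_\alpha\rho_\alpha u_\alpha^2\begin{pmatrix}m_\alpha^2\\-m_\alpha e_\alpha\\e_\alpha^2\end{pmatrix}{\rm d}x . \tag{3.5}
$$

The last string is usually described by $-\varepsilon_-$ and $-\sigma_N$, which leaves (3.5) unchanged.

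### 3.2 Positivity of the linearized equations

In the rest of this section $0<\Delta<1$. The signs $t_j$ prevent a direct use of the maximum principle. We restore positivity by eliminating the nodes one at a time.

Take any functions $0\le\theta_j\le1$ for $j<N$, and $0\le\theta_N\le2$. In applications $\theta_N=\theta_++\theta_-$. Consider

$$
z_j=\delta_{j1}\phi+(\mathsf BZ)_j,\qquad Z_j=\theta_jz_j+q_j , \tag{3.6}
$$

with given $\phi$ and $q_j$. We write kernels as operators. Eliminating the nodes above $j$ gives

$$
z_j=\delta_{j1}\phi+t_js_jZ_{j-1}+W_jZ_j+\zeta_j . \tag{3.7}
$$

Here $W_N=0$, $\zeta_N=0$, and

$$
\begin{gathered}
U_j=(1-W_j\theta_j)^{-1}s_j,\qquad V_j=s_j\theta_jU_j,\qquad \zeta_{j-1}=U_j^{\mathsf T}(\theta_j\zeta_j+q_j),\\
W_{j-1}=V_j\quad(t_j=1),\qquad W_{j-1}=d_j-V_j\quad(t_j=-1).
\end{gathered} \tag{3.8}
$$

**Lemma 1.** *The kernels $W_j$ are symmetric. Pointwise, $0\le W_{j-1}\le d_j$, $\ s_j\le U_j\le k_j$ and $\theta_jU_j\le k_j$.*

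*Proof.* We use downward induction. For $j=N$ we have $U_N=s_N=k_N/2$. Let $j<N$ and suppose $0\le W_j\le d_{j+1}$. In both cases of (3.1),

$$
1-\hat d_{j+1}=\tfrac12\big[1+\tanh a_j\omega\,\tanh(b_j-a_j)\omega\big]=\hat s_j/\hat k_j .
$$

The Neumann series therefore gives $s_j\le U_j\le k_j$. Hence $0\le V_j\le s_j*k_j=d_j$, and both choices of $W_{j-1}$ lie between $0$ and $d_j$. Each step preserves symmetry. ∎

The difference of two solutions of (3.2) obeys (3.6), with $q=0$ and with difference quotients in place of $\theta_j$. Each nonlinear elimination step is thus a contraction with constant $1/2$. The bounded solution is unique and depends smoothly on the parameters. Eliminating all nodes $j\ge2$ leaves

$$
\varepsilon_1=\varphi+\mathcal F[L_1],\qquad \mathcal F[L]-\mathcal F[\tilde L]=W(L-\tilde L),\qquad 0\le W\le d_2 , \tag{3.9}
$$

where $W$ depends on $L$ and $\tilde L$.

Now put $r_j=\rho_j(1+u_j)/2$. Differentiating (3.2) shows that $\sigma_jr_j$ solves (3.6) with $q=0$ and $\phi=s_1(1+\tanh x)/2$. Therefore

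$$
r_1=(1-W_1\theta_1)^{-1}\phi>0,\qquad r_j=U_j\theta_{j-1}r_{j-1}>0 . \tag{3.10}
$$

Since $\rho_j$ is even and $u_j$ is odd, it follows that $|u_j|<1$ and

$$
2\min_\pm r_j(\pm x)\le\rho_j(1-u_j^2)\le4\min_\pm r_j(\pm x). \tag{3.11}
$$

### 3.3 An expression for the magnetic Seebeck coefficient

The matrix kernel $\sigma_j\mathsf B_{jk}$ is symmetric. Two solutions of the first equation in (3.6), one integrable and one bounded, therefore satisfy

$$
\sum_j\sigma_j\int(z_j\tilde Z_j-Z_j\tilde z_j)=\int(\phi\tilde Z_1-Z_1\tilde\phi). \tag{3.12}
$$

Relations of this type are standard; see, e.g., ref. 10. Let $M(x)=(s_1*\partial_\mu L_1)(x)$, so that $M(0)$ is the magnetization. Apply (3.12) to the derivatives $\partial_\beta$ and $\partial_\mu^2$ of (3.2), and then to $\partial_x^2$ and $\partial_\mu$. In the second case the shifts $\pm Y\mu/2$ contribute only a total derivative. We obtain

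$$
\sum_\alpha\int g_\alpha\rho_\alpha m_\alpha^2=\partial_\mu M(0),\qquad 
\sum_\alpha\sigma_\alpha\int g_\alpha\varepsilon_\alpha'^2m_\alpha=2\pi v\beta M''(0).
$$

By (3.5), the second identity means $\beta\langle\mathcal J_{\rm E}\mathcal J_{\rm S}\rangle=v^2M''(0)$. Hence

$$
S=\frac{M''(0)-\mu\,\partial_\mu M(0)+\mu E}{\partial_\mu M(0)-E},\qquad 
E=\sum_\alpha\int g_\alpha\rho_\alpha(1-u_\alpha^2)m_\alpha^2 . \tag{3.13}
$$

The denominator equals $TD_{\rm S}/v^2>0$. Every term of $E$ is nonnegative, so a single species gives a lower bound on $E$.

## 4. Magnetic Seebeck Coefficients and Figures of Merit

In the proofs we set $J=1$. The letters $c$ and $C$ denote positive constants.

### 4.1 Low-temperature asymptotics for $0<\Delta<1$

**Theorem 1.** *Let $\Delta=\cos\gamma\in(0,1)$ and $p=2\gamma/(\pi-\gamma)$. Fix $\mu=h/T>0$.*

*(a) For each $\delta>0$ there is $T_0>0$ such that $S\ge(T/J)^{p+\delta}$ for $T<T_0$. One value of $T_0$ serves for all $\gamma$ in any given compact subset of $(0,\pi/2)$.*

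*(b) If $\gamma/\pi$ is rational, then $S=(T/J)^{p+o(1)}$ as $T\to0$.*

By (2.3), $S$ therefore changes sign on every ray $h=\mu T$.

We prove (a) for rational $\gamma/\pi$. In Steps 1–3 all constants are independent of $T\le1$ and of $N$, and are locally uniform in $\gamma$ and $\mu$. The bound then passes to irrational $\gamma/\pi$. Note that $p=\pi/b_1=\pi/(a_2+b_2)$.

**Step 1. The plateau.** Put

$$
w(x)=e^{\varphi(x)}=e^{-\beta v/\cosh x},\qquad \Lambda=\ln(2\beta v),
$$

so that $w\le\exp(-e^{\Lambda-|x|}/2)$. Since $\varphi\le0$, eq. (3.9) gives $0\le L_1\le L_1^0$. Thus $\varepsilon_1-\varphi$ is bounded, and $\theta_1$ and $L_1$ lie between $cw$ and $Cw$.

A bar will denote the solution of the equations $j\ge2$ with $L_1=0$. It is given by (3.4), with the recursion restarted from $(\bar n_2,\bar y_2)=(1,1)$ and with $\mu$ replaced by

$$
\bar\mu=\pi\mu/(\pi-\gamma).
$$

Indeed, (3.1) conserves $na+yb$. So $Ya_N=a_1+b_1$ and $\bar Ya_N=b_1$, which gives $\bar Y\bar\mu=Y\mu$.

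Call a function *small inside* if its modulus is at most $C\,P*w$, where $P$ is an even probability measure with variance at most $C$. By Chebyshev's inequality, its supremum over $|x|\le\Lambda-K$ tends to zero uniformly as $K\to\infty$. Lemma 1 gives

$$
|\varepsilon_j-\bar\varepsilon_j|\le k_j*\cdots*k_2*L_1 . \tag{4.1}
$$

The variance of this kernel is at most $\sum_{i\ge2}2a_ib_i\le2b_1^2$. Hence $\varepsilon_j-\bar\varepsilon_j$ is bounded and small inside. The next two lemmas are proved in Appendices A and B.

**Lemma 2.** *The moment $\int\bar U_2(x)e^{kx}{\rm d}x$ is finite for $0\le k<p$ and infinite for $k=p$. The Fourier transform of $\bar\theta_2\bar U_2$ extends continuously to all $\gamma$, with the same property.*

**Lemma 3.** *For every $n$, $|\partial_\mu^nL_1|\le C_nw$. The functions $m_2-\bar m_2$ and $\int|W_2(x,y)\theta_2(y)-\bar W_2(x-y)\bar\theta_2|\,{\rm d}y$ are small inside. For fixed $N$, all $m_\alpha$ are bounded.*

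If $N=2$, the symbols $m_2$ and $g_2$ refer to the species $+$.

**Step 2. The static terms.** Put $\kappa=(p+\pi/b_2)/4$. Since $\pi/2\le b_2<b_1$, we have

$$
p<2\kappa<\pi/b_2\le2,\qquad d_2(x)\le Ce^{-\kappa|x|}.
$$

Let $\varepsilon^*$ solve (3.2) with $\varphi$ replaced by $\varphi^*=-e^{\Lambda-x}\le\varphi$. By (3.9), the difference $X=|L_1-L_1^*|$ satisfies

$$
X\le\min(1,Cw)\,\big(|\varphi-\varphi^*|+d_2*X\big).
$$

For $x<0$ we use $X\le Cw$. For $x>0$ we have $|\varphi-\varphi^*|\le C\beta e^{-3x}$, and the negative half-line contributes at most $CT^\kappa e^{-\kappa x}$ to $d_2*X$. Also $w^{1/2}e^{-\nu x}\le C_\nu T^\nu$ for $x,\nu>0$.

Since $\int d_2=1/2$, these bounds give $\sup_{x>0}X\le CT^{2\kappa}$. Inserting this once more gives $X\le CT^{2\kappa}w^{1/2}$ for $x>0$. Now $L_1$ is even and $s_1=e^{-x}/\pi+O(e^{-3x})$, so

$$
\beta\int s_1L_1=\frac{I(\mu)}{\pi v}+O(T^{2\kappa}),\qquad I(\mu)=\int e^{\Lambda-x}L_1^*\,{\rm d}x . \tag{4.2}
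$$

A shift of $x$ shows that $I$ is independent of $T$.

We evaluate ${\rm d}I/{\rm d}\mu$ by a variant of the usual dilogarithm trick. Apply (3.12) to $\partial_x\varepsilon^*$ and $\partial_\mu\varepsilon^*$. The terms with $j<N$ vanish, and

$$
\frac{{\rm d}I}{{\rm d}\mu}=\frac{\sigma_NY}2\bigg[\ln\frac{1+e^{\varepsilon^*_+}}{1+e^{\varepsilon^*_-}}\bigg]_{-\infty}^{\infty}
=\frac{\sigma_NY}2(n_N\mu-\bar n_N\bar\mu)=\frac{\bar\mu}2 .
$$

The limits of $\varepsilon^*$ at $+\infty$ and $-\infty$ are $\varepsilon^0$ and $\bar\varepsilon$, by (3.9) and (4.1). The last equality uses $n_j\bar y_j-\bar n_jy_j=\sigma_j$, which follows from (3.1) by induction.

By Lemma 3, every $\mu$-derivative of the remainder in (4.2) is $O(1)$. The Landau–Kolmogorov inequality on an interval of $\mu$ then bounds its first two derivatives by $C_nT^{2\kappa(1-2/n)}$, for any $n>2$. Moreover,

$$
M''(0)-M(0)=-2\int s_1\cosh^{-2}x\;\partial_\mu L_1=O(T^3).
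$$

So there is an exponent $p'>p$ such that $\beta M''(0)=\chi_0\mu+O(T^{p'})$ and $\beta\partial_\mu M(0)=\chi_0+O(T^{p'})$. Here $\chi_0=1/[2v(\pi-\gamma)]$, which is the known ground-state susceptibility. Equation (3.13) becomes

$$
S=\frac{\mu\beta E+O(T^{p'})}{\chi_0-\beta E+O(T^{p'})}. \tag{4.3}
$$

**Step 3. Lower bound on $E$.** We may assume $\delta<p'-p$. Put $k=p+\delta/2$. The plateau value $\bar m_2$ is $\partial_\mu\ln(1+2\cosh\bar\mu)>0$ for $N>2$, and $3/2$ for $N=2$. Hence $g_2m_2^2\ge c$ on $[-1,1]$ for small $T$. By (3.11) and (4.3), part (a) follows once we show

$$
r_2(x)\ge cT^{1+k}\qquad(|x|\le1). \tag{4.4}
$$

Equation (3.10) gives $\theta_1r_1\ge cT$ on $[\Lambda,\Lambda+1]$. Since $U_2\ge s_2$,

$$
r_2(x)\ge cT\,e^{-\pi(\Lambda-x)/2a_2}\qquad(x\le\Lambda). \tag{4.5}
$$

This proves (4.4) if $\pi/2a_2\le k$.

Suppose instead that $\pi/2a_2\ge k$, and put $\Omega=\bar\theta_2\bar W_2\ge0$. The moment $\int s_2e^{px}$ is finite, while that of $\bar U_2=\sum_n\Omega^ns_2$ is infinite. Thus $\int\Omega e^{px}\ge1$. As $\Omega$ is even and $k>p$, there are $\ell<\infty$ and $c_0>0$ with

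$$
\int_{-\ell}^{\ell}\Omega(x)e^{kx}{\rm d}x\ge1+c_0 .
$$

The continuity in Lemma 2 and compactness make $\ell$ and $c_0$ uniform in $\gamma$.

Let $\psi(x)=\max(e^{k(x+2)}-1,0)$. For $x\ge-2$,

$$
\int_{|y-x|<\ell}\Omega(x-y)\psi(y)\,{\rm d}y\ge\psi(x)+c_0e^{k(x+2)} .
$$

Let $\tilde W$ be the kernel $W_2(x,y)\theta_2(y)$ restricted to $|x-y|<\ell$. By Lemma 3 we can fix $K>\ell$ so large that $\tilde W\psi\ge\psi$ on $[-2,\Lambda-K]$. On the other hand, (3.10) gives $r_2\ge\tilde Wr_2$.

Consider $r_2-cT^{1+k}\psi$. It is nonnegative for $x\le-2$. For small $c$ it is also nonnegative on $[\Lambda-K,\Lambda-K+\ell]$, by (4.5). Since $\tilde W$ has norm at most $1/2$, the maximum of its negative part on $[-2,\Lambda-K]$ is at most half of itself, and so vanishes. This proves (4.4) and part (a).

**Step 4. Upper bound on $E$.** Now fix a rational $\gamma/\pi$ and any $0<k<p$. Put $Z_1=\theta_1r_1$. From (3.10) we get $\int Z_1\le CT$, and then $Z_1\le Cw(s_1+T)$. Splitting the convolution at zero as in Step 2 gives

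$$
\int_0^\infty e^{-\nu x}Z_1\le C_\nu T^{1+\nu}\quad(\nu>0),\qquad \int_{-\infty}^0Z_1\le CT^{1+2\kappa}.
$$

For $j\ge2$ we have $r_j\le k_j*\cdots*k_2*Z_1$, and this kernel has a finite exponential moment of order $\kappa$. Hence

$$
\int r_j\le CT,\qquad \int_{x<K-\Lambda}r_j\le C_KT^{1+2\kappa}. \tag{4.6}
$$

For $j\ge2$, the kernels $s_j$, $\bar W_j$ and $(1-\bar\theta_j\bar W_j)^{-1}$ have finite exponential moments of order $k$. For $s_j$ this holds because $\pi/2a_j\ge p$. For the other two it follows, by positivity, from the same property of $\bar U_j$. That property holds for $j=2$ by Lemma 2. It passes from $j$ to $j+1$ because either $\bar V_{j+1}=\bar W_j$, or $\bar V_{j+1}\le d_{j+1}$ with $b_{j+1}=a_j$.

Write the equations for $\sigma_jr_j$, $j\ge2$, in the form (3.6), with coefficients $\bar\theta_j$ and $q_j=(\theta_j-\bar\theta_j)\sigma_jr_j$. Solve them by (3.7) and (3.8). With the weight $\varpi=\min(1,e^{-kx})$ we obtain

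$$
\sum_{j\ge2}\int\varpi r_j\le C\int\varpi Z_1+C\sum_{j\ge2}\int\varpi|\theta_j-\bar\theta_j|r_j .
$$

For large fixed $K$, the region $|x|\le\Lambda-K$ of the last term is absorbed into the left side. The remaining regions contribute $O(T^{1+k})$ by (4.6), and so does the first term. Equation (3.11) and the boundedness of $m_\alpha$ now give $E\le CT^{1+k}$. Together with (4.3) and part (a), this proves (b). ∎

### 4.2 The regime $|\Delta|\ge1$

For $\Delta=\cosh\eta>1$ define

$$
\mathcal D=\frac{\sinh^2\eta}{36}\sum_{j\ge1}j(j+2)\int_{-\pi/2}^{\pi/2}\frac{\varrho_j'(\lambda)^2}{\varrho_j(\lambda)}\,{\rm d}\lambda, \tag{4.7}
$$

$$
\varrho_j=\frac{j+1}2\Big(\frac{A_j}j-\frac{A_{j+2}}{j+2}\Big),\qquad A_j(\lambda)=\frac{\sinh j\eta}{\pi(\cosh j\eta-\cos2\lambda)} .
$$

For $\Delta=1$ put $\mathcal D=\frac29\ln(T/h)$.

**Theorem 2.** *(a) For $\Delta\ge1$ and any $T>0$, $S>0$ for all sufficiently small $h>0$.*

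*(b) Let $\Delta\ge1$ and $T\to\infty$, with $h$ bounded away from zero and $h/T\to0$. Then*

$$
S=\frac{J\Delta}{2\mathcal Dh}\,\big(1+o(1)\big)-\frac hT . \tag{4.8}
$$

*At fixed $h$,*

$$
ZT=\frac{\Delta^2}{2(1+2\Delta^2)\mathcal D-\Delta^2}\,\big(1+o(1)\big). \tag{4.9}
$$

*(c) For $\Delta\le-1$, $S<-h/T$ for all $T,h>0$.*

**Step 1. Comparison with $\beta=0$.** Let $\mathsf Az=\mathsf B(\theta z)$, and let $\mathsf A_0$ be this operator at $\beta=0$. The positive operator $\mathsf A$ is dominated by the simple random walk on $j\ge1$, killed at $j=0$. This walk is killed almost surely, and its Green function is $2\min(j,k)$.

Bounded solutions of the linearized equations are therefore unique and given by the Neumann series. Since $|s_1'|\le s_1$, we again have $r_j\ge0$ and $|u_j|\le1$. The difference $m-m^0$ is bounded, because its source $(\mathsf A-\mathsf A_0)m^0$ decays exponentially in $j$. Hence

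$$
m=\lim_{n\to\infty}\mathsf A^nm^0,\qquad m^0=\mathsf A_0m^0>0 .
$$

For $\Delta\le-1$ the driving term $\varphi$ is positive. Then $e_j>0$, $\theta_j\ge\theta_j^0$ and $m_j\ge m_j^0$. Equation (3.5) gives $\langle\mathcal J_{\rm E}\mathcal J_{\rm S}\rangle<0$, which proves (c).

From now on let $\Delta\ge1$ and $\mu\le1$, and let $\beta$ lie in a bounded interval. The densities at $\beta=0$ are [16]

$$
\hat\rho_j^0=\frac{f(1)f(j+1)}{f(2)}\bigg[\frac{e^{-j\pi|\omega|/2}}{f(j)}-\frac{e^{-(j+2)\pi|\omega|/2}}{f(j+2)}\bigg]. \tag{4.10}
$$

Together with (3.4), this gives

$$
\frac cj\le\int\rho_j^0\le C,\qquad(1-\theta_j^0)\int\rho_j^0\le Cj^{-3}e^{-j\mu/2},\qquad m_j^0\le C\mu j^2 . \tag{4.11}
$$

Since $\ln(1+e^\varepsilon)$ is increasing and convex,

$$
-2\pi v\beta\rho_j^0\le\varepsilon_j-\varepsilon_j^0\le0 . \tag{4.12}
$$

Also $\sup\rho_j^0\le C\int\rho_j^0$, because $|\rho_j^{0\prime}|\le\rho_j^0$. Thus $e^{-C\beta/j^3}\theta_j^0\le\theta_j\le\theta_j^0$. Appendix C shows that this implies

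$$
e^{-C\beta}\mathsf A_0^n\le\mathsf A^n\le\mathsf A_0^n\qquad\text{for all }n. \tag{4.13}
$$

Consequently $r_j$, $\rho_j$, $m_j$ and $g_j$ equal their values at $\beta=0$ up to factors $e^{O(\beta)}$, uniformly in $j$, $x$ and $\mu$. Likewise $u_j=-\rho_j^{0\prime}/\rho_j^0+O(\beta)$.

**Step 2. Weak fields.** On odd functions, $s_1$ acts on $x>0$ through the kernel $s_1(x-y)-s_1(x+y)\ge0$. On the circle, $x>0$ means the positive half-period. Hence $\varepsilon_j'\ge0$ and $\varepsilon_1'\ge\varphi'$ there. All terms of $\langle\mathcal J_{\rm E}\mathcal J_{\rm S}\rangle$ in (3.5) are nonnegative, and $m_1\ge c\mu$. Keeping the first term gives $\langle\mathcal J_{\rm E}\mathcal J_{\rm S}\rangle\ge c\mu$ at fixed $T$.

For $\Delta>1$, the operator $s_1$ has $L^2$ norm $1/2\Delta$ on functions of zero mean. Therefore

$$
\|\varepsilon_j'\|_2\le\frac{\|\varepsilon_{j-1}'\|_2+\|\varepsilon_{j+1}'\|_2}{2\cosh\eta}+C\beta\delta_{j1},\qquad \varepsilon_0'=0 .
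$$

This sequence is bounded, so $\|\varepsilon_j'\|_2\le C\beta e^{-\eta j}$. On the circle we also have $\rho_j\ge c/j$. The $j$th term of $TD_{\rm S}$ is thus at most $C\mu^2j^5e^{-2\eta j}$.

For $\Delta=1$, eq. (4.10) shows that

$$
\rho_j^0\propto\frac{1+x^2/x_j^2}{[x^2+(\pi j/2)^2]\,[x^2+(\pi(j+2)/2)^2]},\qquad x_j\ge\frac{\pi j}2 . \tag{4.14}
$$

Hence $|\rho_j^{0\prime}|\le C\rho_j^0/j$ and $\sup\rho_j^0\le(C/j)\int\rho_j^0$. Since $\varepsilon_j$ is monotone on each half-line, (4.12) gives

$$
\int\rho_ju_j^2\le\frac1{2\pi v\beta}\int|\varepsilon_j'|\le\frac Cj\int\rho_j^0 .
$$

By (4.11), $TD_{\rm S}\le C\mu^2\sum_je^{-j\mu/2}\le C\mu$.

In both cases $D_{\rm S}=O(\mu)$. So $S+\mu\ge c>0$ as $\mu\to0$, which proves (a).

**Step 3. High temperatures.** As $\beta,\mu\to0$ at fixed $j$,

$$
g_j\to\frac{j(j+2)}{(j+1)^4},\qquad\frac{m_j}\mu\to\frac{(j+1)^2}6 .
$$

For $\Delta>1$, the bound of Step 2 allows dominated convergence. With $\lambda=\eta x/\pi$ we get

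$$
TD_{\rm S}=\mathcal D\mu^2\big(1+o(1)\big). \tag{4.15}
$$

For $\Delta=1$, first set $\beta=0$. When $j\to\infty$ and $j\mu\to0$, we have $x_j/j\to\infty$. The density (4.14) then has mass $\sim1/j$ and limiting shape $[1+(2x/\pi j)^2]^{-2}$. This gives $v^2\int(\rho_j^{0\prime})^2/\rho_j^0\sim8/j^3$, so the $j$th term of $TD_{\rm S}$ is $\sim2\mu^2/9j$. Every term is at most $C\mu^2e^{-j\mu/2}/j$. The sum is therefore $\frac29\mu^2\ln(1/\mu)(1+o(1))$.

For $\beta>0$, the weights $g_j\rho_jm_j^2$ change by factors $e^{O(\beta)}$, and their total mass is $O(1)$ by (4.11). The change of $u_j$ then alters $(TD_{\rm S})^{1/2}$ by $O(\beta)=O(\mu)$, which is negligible. So (4.15) holds for $\Delta=1$ as well.

Finally, $\langle\mathcal J_{\rm E}\mathcal J_{\rm S}\rangle$ is odd in $\mu$, so (2.2) gives $\langle\mathcal J_{\rm E}\mathcal J_{\rm S}\rangle=\frac12\Delta\mu(1+o(1))$. Substitution into (2.1) yields (4.8) and (4.9). For $\Delta>1$ the denominator of (4.9) is positive by the Cauchy–Schwarz inequality in (3.5). That inequality is strict because $e_1/m_1$ is not constant. ∎

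Thus, at fixed field, $S$ tends to the positive constant $J\Delta/2\mathcal Dh$ for $\Delta>1$. At the isotropic point,

$$
S\simeq\frac{9J}{4h\ln(T/h)},\qquad ZT\simeq\frac3{4\ln(T/h)} .
$$

Both statements hold above the saturation field too. Equation (4.8) places the high-temperature sign change at

$$
h\simeq\sqrt{\frac{J\Delta T}{2\mathcal D}}\quad(\Delta>1),\qquad h\simeq\sqrt{\frac{9JT}{2\ln(T/J)}}\quad(\Delta=1).
$$

For large $\Delta$, the integrals in (4.7) equal $12e^{-2\eta}+13e^{-4\eta}$ for $j=1$ and $12e^{-4\eta}$ for $j=2$. All remaining contributions to the sum are $O(e^{-6\eta})$. Hence

$$
\mathcal D=\frac14+\frac7{64\Delta^2}+O(\Delta^{-4}),\qquad\lim_{T\to\infty}ZT=\frac{16}{15}\Delta^2+O(1).
$$

## 5. Summary and Discussion

We have shown from the TBA formula that the thermomagnetic power of the infinite XXZ chain changes sign for every $\Delta>0$.

For $0<\Delta<1$ the mechanism is visible in (4.3). To leading order, $S/\mu$ is the average of $1-u^2$ over the excitations that carry the susceptibility. Slow strings near zero rapidity make this average of order $T^p$. The exponent is the one found for the zero-field Drude weight in refs. 8 and 13. The free-fermion value of $S$ on a ray is of order $-T^2$ [7], and $p<2$ exactly when $\Delta>0$. This explains why the threshold seen in ref. 7 is $\Delta=0$. The threshold $\Delta\simeq0.5$ of ref. 6 refers to a different limit, $T\to0$ at fixed $h$.

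For $\Delta\ge1$ the region $S>0$ is unbounded in both $T$ and $h$. The law $S=-h/T$ survives at fixed $h/T$, by (2.3), but fails at fixed $h$. The reason is that $D_{\rm S}$ vanishes faster with the magnetization than $\langle\mathcal J_{\rm E}\mathcal J_{\rm S}\rangle$ does. We expect short chains to miss this effect, because they retain a nonzero Drude weight at zero field. The high-temperature figure of merit becomes large in the Ising limit, whereas ref. 7 reported a tendency to decrease with $\Delta$.

We have not determined the amplitude of the $T^p$ law, the number of zeros of $S$, or whether $S<0$ throughout $-1<\Delta<0$. These questions remain open.

## Appendix A: Linear Response on the Plateau

We prove Lemma 2. The calculation is a form of the known high-temperature solution of the TBA equations [15]. In this appendix $f(n)=\sinh(n\bar\mu/2)$ and $\xi_n=\coth(n\bar\mu/2)$. Define

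$$
F(a,b;n,y)=\xi_y\sinh a\omega\cosh b\omega+\xi_n\cosh a\omega\sinh b\omega .
$$

This function is invariant under $(a,b;n,y)\to(b,a;y,n)$. The addition formulas give

$$
\frac{F(a,b-a;n+y,y)}{\cosh a\omega}+\frac{F(b,a-b;n+y,n)}{\cosh b\omega}=(1-\tanh a\omega\tanh b\omega)\,F(a,b;n,y), \tag{A.1}
$$

$$
\frac{F(a,b;n,y)+F(a,b-2a;n+2y,y)}{2\cosh a\omega}=\frac{f(n+y)^2}{f(n)f(n+2y)}\,F(a,b-a;n+y,y). \tag{A.2}
$$

Let $F_j$ be $F$ evaluated at the $j$th barred quadruple, and put $F_{N+1}=\xi_{\bar y_N}\sinh a_N\omega$. We claim that $\bar\theta_j\bar U_j$ has Fourier transform $F_{j+1}/F_j$.

For $j=N$ this follows from $\bar\theta_N=2\xi_{\bar y_N}/(\xi_{\bar y_N}+\xi_{\bar n_N})$. Assume it for $j+1$, and write the $j$th quadruple as $(a,b;n,y)$. Then $\bar W_j$ has transform $\hat s_jF(a,b-2a;n+2y,y)/F_{j+1}$. This is immediate if $t_{j+1}=1$, and follows from (A.1) if $t_{j+1}=-1$. The prefactor on the right of (A.2) is $1/\bar\theta_j$. Hence $1/\bar\theta_j-\bar W_j$ has transform $\hat s_jF_j/F_{j+1}$, which proves the claim.

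For $j=2$ the transform is

$$
\frac{F_3}{F_2}=\frac{F(a_2,b_2-a_2;2,1)}{\xi_1\sinh b_1\omega},
$$

which is continuous in $\gamma$. For irrational $\gamma/\pi$ the associated kernels are weak limits of nonnegative kernels, and so are nonnegative. The transform is analytic for $|{\rm Im}\,\omega|<p$. At $\omega={\rm i}p$ the denominator vanishes, while

$$
F_3={\rm i}\,\xi_1\sin(a_2p)\bigg[1-\frac{\cos^2(a_2p)}{\cosh^2(\bar\mu/2)}\bigg]\ne0 .
$$

For a nonnegative kernel, these two facts give the stated moments. ∎

## Appendix B: Estimates Uniform in the Number of Strings

We prove Lemma 3. Put $\bar n_+=\bar n_N$, $\bar n_-=\bar y_N$ and $\bar n_1=1$. By (3.4), the quantities $1-\bar\theta_\alpha$ for $\alpha\ne1,-$, and the quantity $\bar\theta_-$, are at most $e^{-\bar n_\alpha\bar\mu}$. Their $\mu$-derivatives obey the same bound up to constants and powers of $\bar n_\alpha$. The sums $\bar n_j+\bar y_j$ increase strictly, so no integer occurs more than twice among the $\bar n_\alpha$ with $\alpha\ne1$. These bounds are therefore summable uniformly in $N$.

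**A bound for the linear system.** Consider (3.6) with $\phi=0$ and the equilibrium $\theta_j$. Let $\|\cdot\|$ be the supremum norm and $Q=\sum_j\|q_j\|$. We show that

$$
\|z_j\|\le C\bar n_\alpha Q\qquad\text{for each species }\alpha\text{ at node }j. \tag{B.1}
$$

Lemma 1 gives $\|\zeta_j\|+\|q_j\|\le Q$.

Call $j$ terminal if $t_{j+1}=-1$ or $j=N-1$. Cut $1,\dots,N-1$ into blocks, each ending at a terminal index. By (4.1), $\theta_j\ge c$ for $2\le j<N$, and $\theta_N\le2-c$. So at a terminal index $\|W_j\|\le\frac12(1-1/\nu_*)$, with $\nu_*=2/c$.

Let $\nu_j$ be $\nu_*$ plus the distance from $j$ to the end of its block. Induction in (3.8) gives $\|W_j\|\le\frac12(1-1/\nu_j)$, and

$$
\|\zeta_{j-1}\|\le\frac{\nu_j}{\nu_j+1}\big(\|\zeta_j\|+\|q_j\|\big),\qquad 
\|Z_j\|\le\frac{\nu_j}{\nu_j+1}\big(\|Z_{j-1}\|+2\|\zeta_j\|+2\|q_j\|\big).
$$

In a block $[j_0,j_1]$, the first inequality yields

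$$
\nu_j\big(\|\zeta_j\|+\|q_j\|\big)\le\nu_*\|\zeta_{j_1}\|+\sum_{i=j}^{j_1}\nu_i\|q_i\| .
$$

Divide the second inequality by $\nu_j$ and sum over the block, using $\sum_{j=j_0}^i1/[\nu_j(\nu_j+1)]\le1/\nu_i$. The result is

$$
\|Z_{j_1}\|\le\|Z_{j_0-1}\|+2\nu_*Q .
$$

Within a block, $\|Z_j\|$ grows by at most $2Q$ per step. The position of $j$ in its block is $O(\bar n_\alpha)$, because $\bar n$ increases within a block. The number of earlier blocks is also $O(\bar n_\alpha)$, because $\bar y$ increases at each exchange. Equation (3.7) now gives (B.1).

**Derivatives in $\mu$.** Put $z_1=\varepsilon_1-\varphi-\bar L_2/2$, and $z_j=\varepsilon_j-\bar\varepsilon_j$ for $j\ge2$. These functions are bounded. They satisfy $z=\mathsf BG(z,\mu)$, where $G_1=L_1$ and

$$
G_j=\sum_{\alpha\text{ at }j}\ln\big[1+\bar\theta_\alpha(e^{z_j}-1)\big]\qquad(j\ge2).
$$

All partial derivatives of $G_1$ are $O(w)$. For $j\ge2$, all partial derivatives except $\partial G_j/\partial z_j=\theta_j$ are $O(\sum_{\alpha\text{ at }j}\bar n_\alpha^Ce^{-\bar n_\alpha\bar\mu})$.

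The $n$th $\mu$-derivative of $z$ solves (3.6). Its source $q_j$ is a polynomial in the lower derivatives of $z_j$, with these small coefficients. Induction with (B.1) gives $\|\partial_\mu^nz_j\|\le C_n\bar n_\alpha^{C_n}$. This proves the first and last assertions of Lemma 3.

For $n=1$ and $j\ge2$, the source $q_j$ carries an additional factor $|z_j|$. We also have $|Z_1|\le Cw$ and $|\zeta_2|\le\sum_{j\ge3}k_3*\cdots*k_j*|q_j|$. By (3.7) and (4.1), $m_2-\bar m_2$ is small inside.

**The kernel $W_2$.** The resolvent identity gives

$$
V_j-\bar V_j=U_j^{\mathsf T}(\theta_j-\bar\theta_j)\bar U_j+(\theta_jU_j)^{\mathsf T}(W_j-\bar W_j)\bar\theta_j\bar U_j .
$$

Hence $\vartheta_j(x)=\int|W_j-\bar W_j|(x,y)\,{\rm d}y$ obeys

$$
\vartheta_{j-1}\le k_j*\big(|\theta_j-\bar\theta_j|+\vartheta_j\big),\qquad \vartheta_N=0 .
$$

Since $|\theta_\alpha-\bar\theta_\alpha|\le Ce^{-\bar n_\alpha\bar\mu}|z_j|$, both $\vartheta_2$ and $\theta_2-\bar\theta_2$ are small inside. This gives the remaining assertion. ∎

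## Appendix C: Proof of Eq. (4.13)

The kernel $(\mathsf A^n)_{jk}$ is a sum over nearest-neighbour paths $j=j_0,\dots,j_n=k$ on the positive integers. At $\beta=0$ a path contributes $s_1^{*n}\prod_{t\ge1}\theta^0_{j_t}$. At $\beta>0$ its contribution is at most this, and at least this times $\exp(-C\beta\sum_tj_t^{-3})$. By Jensen's inequality, it suffices to bound the mean of $\sum_tj_t^{-3}$ under the weights $\prod_t\theta^0_{j_t}$, uniformly in $j$, $k$ and $n$.

Paths of a given parity form a distributive lattice under pointwise maximum and minimum. The weights increase with the path, and $\sum_tj_t^{-3}$ decreases. By Holley's inequality [17], the mean can only grow if we drop the weights and lower both endpoints to 1 or 2, keeping their parity.

Let $P_t(i)$ count the positive $t$-step paths from such an endpoint to $i$. The ballot formula gives

$$
P_t(i)\le Ci\,2^t(t+1)^{-3/2},\qquad \sum_t2^{-t}P_t(i)\le4 .
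$$

It also shows that there are at least $c\,2^n(n+1)^{-3/2}$ paths between the two lowered endpoints. Split a path at a visit to $i$. Apply the first bound to the longer piece and the second to the shorter piece. The mean number of visits to $i$ is then at most $Ci$. The required mean is at most $C\sum_ii^{-2}<\infty$. ∎
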